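# Arithmetic monodromy of maximally mutable Laurent polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tveiten described the monodromy at $t=0$ of the Picard–Fuchs operator of a maximally mutable Laurent polynomial in two variables. We determine the whole monodromy group up to finite index. For every Fano polygon with nonempty basket, every nondegenerate choice of boundary coefficients, and general interior coefficients, it has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$. We also give a closed formula for the monodromy at $t=0$. Its mapping class determines the singularity content, but its integral conjugacy class does not. Finally, for arbitrary nonempty baskets, we prove Tveiten's ramification formula for very general boundary coefficients, and his degree formula as an upper bound.

## 1. Introduction

### 1.1 Setting

Let $P$ be a Fano polygon: a convex lattice polygon with primitive vertices and with $0$ in its interior. For each edge $E$, choose a positively oriented basis of $\mathbb Z^2$ in which $E$ runs from $(a,-h)$ to $(a+k_Eh+w,-h)$, with $0\le w<h$. Both $a$ and $a+w$ are prime to $h$. If $w>0$, the edge carries the *R-cone* $[a,a+w]_h$ of height $h$ and width $w$, spanned by $(a,-h)$ and $(a+w,-h)$.

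The *singularity content* of $P$ is $(k,\mathcal B)$, where $k=\sum k_E$ and the *basket* $\mathcal B$ is the multiset of R-cones up to $\mathrm{GL}_2(\mathbb Z)$. We assume $\mathcal B\neq\emptyset$ throughout. The empty basket gives elliptic fibrations; see [GGLP, L]. Put
$$b=\sum_{\sigma\in\mathcal B}w_\sigma,\qquad g=1+\tfrac12\sum_{\sigma\in\mathcal B}(h_\sigma-1)w_\sigma\ \ge2 .$$
Let $K^2>0$ be the normalised area of the polar polygon $P^\circ$. By [AK, Prop. 3.3],
$$K^2=12-k-\sum_{\sigma\in\mathcal B}A(\sigma),\tag{1}$$
where $A(\sigma)$ depends only on $\sigma$, and $A(\frac13(1,1))=\frac53$.

Let $f$ have Newton polygon $P$, and write $f=\sum f_j(x)y^j$ in the coordinates of $E$. Then $f$ is *maximally mutable* if for each $E$ there is a monic polynomial $q_E$ of degree $k_E$, with $q_E(0)\ne0$, such that
$$q_E^{\,j}\mid f_{-j}\quad\text{for all }j\ge1.\tag{2}$$
Thus $f_{-h}=x^aq_E^h\rho_E$ with $\deg\rho_E=w$. We always assume that $f$ is maximally mutable and *nondegenerate*, meaning that every $\rho_E$ is squarefree.

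The roots of $q_E$ may coincide with each other or with roots of $\rho_E$. In particular, the T-binomial edge coefficients used in mirror symmetry [ACC] are allowed: there $q_E=(1+x)^{k_E}$, and $\rho_E=1+x^w$ when $w>0$.

Let $\mathcal F$ be the affine space of maximally mutable polynomials with Newton polygon $P$ and the same coefficients on $\partial P$ as $f$. *General* will mean: in a dense Zariski open subset of $\mathcal F$ that is stable under adding constants.

Let $L_f=\sum p_i(t)\nabla^i$, with $\nabla=t\partial_t$ and $\gcd(p_i)=1$, be the operator of minimal order annihilating
$$\pi_f(t)=\frac1{(2\pi i)^2}\int_{|x|=|y|=1}\frac{\Omega}{1-tf},\qquad \Omega=\frac{dx}x\wedge\frac{dy}y .$$
Its *degree* is $\max\deg p_i$. Its *ramification index* $\operatorname{rf}(L_f)$ is the sum of $\operatorname{rank}(\text{monodromy}-1)$ over all points of $\mathbb P^1$, minus twice its order.

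Put $s=1/t$. Let $C$ be the smooth projective model of a general curve $f=s$. It has genus $g$. Let $H=H_1(C,\mathbb Z)$, let $\Gamma\subset\mathrm{Sp}(H)$ be the monodromy group of this pencil, and let $T\in\Gamma$ be the monodromy around $t=0$. We choose the sign of the intersection form so that a positive Dehn twist along $\delta$ acts by $\gamma\mapsto\gamma+\langle\gamma,\delta\rangle\delta$.

### 1.2 Previous results

We use the numbering of the arXiv version of [T].

Tveiten computed the genus, and computed $T$ for baskets of $\frac13(1,1)$ cones. For other baskets his description leaves a power of a local automorphism to be found case by case, and leaves some terms undetermined when $w\ge2$. His Theorem 4.17 states that $T$ determines and is determined by the singularity content.

His Corollary 3.15 gives $\operatorname{ord}L_f=2g$ by identifying the solutions with $H\otimes\mathbb C$. For the minimal operator this needs proof, and it fails for special $f$ (Remark 5).

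For a basket of $n$ cones $\frac13(1,1)$, his Conjecture 5.1 predicts
$$\operatorname{rf}(L_f)=n+k_{\rm eff}-3,\qquad \deg L_f=g^2+3g-1+2g\operatorname{rf}(L_f),\tag{3}$$
where $k_{\rm eff}=\sum_E\#\{\text{distinct roots of }q_E\}$.

Later work concerns the parameter spaces and the genus [CKPT, G1], an explicit genus two family [G2], and the complex Jordan type of the monodromy at infinity for toric mirrors [Wa]. Global monodromy is known for complete linear systems on smooth toric surfaces [CL, S], and for sufficiently ample systems on simply connected surfaces [BS]. Those results do not cover the present pencils, which have fixed boundary coefficients and prescribed multiple points. I know of no earlier determination of $\Gamma$ for general baskets, and of no proof of (3).

### 1.3 New results

**Theorem A (the global monodromy).** The operator $L_f$ is irreducible for every $f\in\mathcal F$. For general $f\in\mathcal F$ it has order $2g$, its solution space is $H\otimes\mathbb C$, and its monodromy group $\Gamma$ has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$.

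The boundary coefficients need not be general. So the theorem applies to the T-binomial families of [ACC].

For $\sigma=[a,a+w]_h$, let $F_\sigma$ be the smooth projective curve $v^h=x^a(1+x^w)$, with automorphism $\tau:v\mapsto e^{2\pi i/h}v$. Choose a path $\ell_\sigma$ from the point over $x=0$ to the point over $x=\infty$. Put
$$H'=\bigoplus_{\sigma\in\mathcal B}H_1(F_\sigma,\mathbb Z),\qquad e=\sum_\sigma(\tau\ell_\sigma-\ell_\sigma)\in H'.$$
Following the terminology of [Wo], the *shattered basket* is obtained by cutting each $[a,a+w]_h$ at all intermediate integers prime to $h$.

**Theorem B (the monodromy at $t=0$).** The following hold for every $f\in\mathcal F$.

(a) There is an orthogonal decomposition $H=(\mathbb Z\alpha\oplus\mathbb Z\beta)\perp H'$, with $\langle\alpha,\beta\rangle=1$, such that
$$T\beta=\beta,\qquad T\gamma=\tau\gamma+\langle\tau\gamma,e\rangle\beta\quad(\gamma\in H'),$$
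$$T\alpha=\alpha+e+\bigl(K^2-\langle(1-\tau)^{-1}e,e\rangle\bigr)\beta .$$
The characteristic polynomial of $T$ is $(X-1)^2\prod_\sigma\bigl(\frac{X^{h_\sigma}-1}{X-1}\bigr)^{w_\sigma}$. There is exactly one nontrivial Jordan block. It has size two and eigenvalue $1$.

(b) The conjugacy class of the monodromy in the mapping class group determines the singularity content, including the cyclic order of the basket up to reversal.

(c) The conjugacy class of $T$ in $\mathrm{Sp}_{2g}(\mathbb Z)$ depends only on $K^2$ and the shattered basket. Among polygons whose R-cones have prime power heights, it also determines these data.

(d) The polygons
$$P_1=\operatorname{conv}\{(-1,-2),(3,-2),(-1,4)\},$$
$$P_2=\operatorname{conv}\{(-1,-3),(2,-3),(1,1),(-1,4)\}$$
have singularity contents $(8,\{\frac1{10}(1,3)\})$ and $(8,\{\frac15(1,1),\frac15(1,2)\})$. Their monodromies at $t=0$ are conjugate in $\mathrm{Sp}_{10}(\mathbb Z)$.

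The proof of [T, Thm. 4.17] recovers the basket from a matrix written in a basis already adapted to the cones. Part (d) shows that the conjugacy class does not suffice. Parts (b) and (c) are basis-free replacements.

For $s\in\mathbb C$, let $c_s$ be the number of irreducible components of the compactified fibre $C_{f-s}$ defined in §2.

**Theorem C (ramification and degree).** Suppose $\operatorname{ord}L_f=2g$, as holds for general $f$.

(a) We have
$$\operatorname{rf}(L_f)=k+b-3-\sum_s(c_s-1)\le k_{\rm eff}+b-3 .$$
For any prescribed root multiplicities of the $q_E$, equality holds if the boundary coefficients are very general.

(b) If the boundary coefficients are very general with $k_{\rm eff}=k$, and $f$ is general, then $L_f$ has nontrivial monodromy at exactly $k+\sum h_\sigma w_\sigma$ points besides $t=0$. Each of these monodromies is a Picard–Lefschetz transvection.

(c) We have
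$$\deg L_f\le 2g\operatorname{rf}(L_f)+g(2g+1)-\tfrac12\sum_{\sigma,\sigma'\in\mathcal B}w_\sigma w_{\sigma'}\bigl(\gcd(h_\sigma,h_{\sigma'})-1\bigr).$$

For $n$ cones $\frac13(1,1)$, the two upper bounds are exactly the values in (3). For content $(2,\{\frac15(1,1)\})$ and $\operatorname{rf}=0$, the bound in (c) is $19$, the unexplained value reported in [T, Rem. 5.2]. We do not prove equality in (c).

## 2. The family of curves

We interpret mutability by blow-ups, as in [GHK, L].

Take a smooth projective toric surface whose fan refines the normal fan of $P$. Let $u_i$ be its primitive ray generators, and put $h_i=-\min_Pu_i>0$. We treat a ray that is not normal to an edge as an edge of length zero.

For each root $\xi$ of $q_E$, of multiplicity $m$, blow up $m$ times at the point $x=\xi$ of the successive strict transforms of the boundary divisor of $E$. Call the result $Y$. Let $D=\sum D_i$ be the strict transform of the toric boundary, and put $U=Y\setminus D$. Then $\operatorname{div}\Omega=-D$ and $\chi(U)=k$.

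The exceptional curves over $\xi$ are the curves $x=\xi$ in the charts $(x,y/(x-\xi)^j)$, for $1\le j\le m$. So (2) says exactly that $f$ is regular on $U$.

Near $D_i^\circ$, the complement in $D_i$ of the nodes of $D$, the functions $x$ and $z=y/q_E(x)$ are coordinates. In them
$$f=z^{-h}\bigl(x^a\rho_E(x)+O(z)\bigr),\qquad \Omega=\frac{dx}x\wedge\frac{dz}z.\tag{4}$$
Near a node of $D$,
$$f=x_1^{-h_i}x_2^{-h_{i+1}}\cdot(\text{unit}).\tag{5}$$
Here $\gcd(h_i,h_{i+1})=1$, because the vertices of $P$ are primitive.

Let $\Lambda=\sum h_iD_i$ be the polar divisor of $f$. For $p\in\mathcal F$ put $C_p=\operatorname{div}p+\Lambda$. By (4) and (5), $C_p$ meets $D$ transversally in $b$ fixed *base points*, the roots of the $\rho_E$. Hence $\Lambda$ is nef, $\Lambda\cdot D=b$, and $\Lambda^2=\sum h_\sigma w_\sigma>0$. So every $C_p$ is connected, of arithmetic genus $g$.

We have $\mathcal F=f+\Theta$, where $\Theta=H^0(\Lambda-D)=H^0(K_Y+\Lambda)$. Since $Y$ is rational, adjunction gives an isomorphism
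$$\Theta\xrightarrow{\ \sim\ }H^0(C_p,K_{C_p}),\qquad\theta\mapsto\operatorname{Res}(\theta\Omega/p).\tag{6}$$
In particular $\dim\mathcal F=g$.

Blowing up $h$ times at each base point resolves $f$ to a fibration $Z\to\mathbb P^1$. Its finite fibres are the curves $C_{f-s}$, and $\Omega$ is holomorphic over $\mathbb C$.

Let $T_s$ be the monodromy around $s\in\mathbb C$, and put $r_s=\operatorname{rank}(T_s-1)$. The local invariant cycle theorem for a fibred surface gives $b_1(C_{f-s})=2g-r_s$. Computing $\chi(U)=k$ fibre by fibre now gives
$$\sum_{s\in\mathbb C}(r_s+c_s-1)=k+b+2g-2=k+\sum h_\sigma w_\sigma.\tag{7}$$

Let $\Delta\subset\mathcal F$ be the set of $p$ for which $C_p$ is singular.

**Lemma 1.** The critical locus $\{(y,p)\in U\times\mathcal F: dp(y)=0\}$ is proper over $\mathcal F$. Over a dense open set $\mathcal G\subset\mathcal F/\mathbb C$, the space $\mathcal F\setminus\Delta$ is a fibre bundle. For $f$ over $\mathcal G$, the group $\Gamma$ is the image of $\pi_1(\mathcal F\setminus\Delta)$.

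*Proof.* By (4), (5) and nondegeneracy, the section $dp$ of $\Omega^1_Y(\log D)(\Lambda)$ has no zero on $D$. So the critical locus is closed in $Y\times\mathcal F$, which proves properness.

It follows that $\Delta$ is finite over $\mathcal F/\mathbb C$. Choose $\mathcal G$ over which it is an unramified cover.

Critical values are locally bounded, so $\mathcal F\setminus\Delta$ has a continuous section over the whole contractible space $\mathcal F/\mathbb C$. The fundamental group of the bundle over $\mathcal G$ surjects onto $\pi_1(\mathcal F\setminus\Delta)$. It is generated by loops in a fibre and loops in the section, and the latter become trivial. ∎

The next lemma uses the classical dimension estimate for Severi varieties.

**Lemma 2.** Let $p$ be a general point of a component of $\Delta$ of dimension $g-1$.

(i) The geometric genera of the multiplicity one components of $C_p$ have sum at least $g-1$.

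(ii) If $C_p$ is integral and $g\ge2$, its only singularity is one node.

*Proof.* Blow up each base point once, and let $S$ be the complement of the strict transform $D'$ of $D$. The form $\Omega$ is symplectic on $S$, and the curves $C_p$ lift to complete curves in $S$.

These lifts are all the members of their linear system that miss $D'$. Indeed, the line bundle is trivial on the connected reduced curve $D'$, so such a member has the prescribed boundary coefficients up to a scalar.

Over an irreducible variety $\Sigma$, étale over an open subset of the given component, write $C_p=\sum m_iC_i(p)$. We may assume that the $C_i$ have simultaneous normalisations $\nu_i$, of genus $g_i$. Let $d_i$ be the dimension of the family of curves $C_i(p)$. Then $\sum d_i\ge g-1$.

Contracting $\nu_i^*\Omega$ with a tangent vector of $\Sigma$ gives a holomorphic one-form on the normalisation. This form vanishes wherever $\nu_i$ fails to immerse the curve. It vanishes identically only if $C_i$ is stationary to first order. Hence $d_i\le g_i$.

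Suppose that $m_i\ge2$ and $d_i>0$. The divisors $C_p-C_i(p)+C_i(p')$, for $p,p'\in\Sigma$, form an irreducible family in $\Delta$ containing the image of $\Sigma$. This family is therefore dense in the same component. But its general member has one more irreducible component than $C_p$, a contradiction. This proves (i).

In case (ii), the curve has geometric genus $g-1$, so it has one node or one cusp. At the preimage of a cusp, all $g-1\ge1$ independent holomorphic forms would vanish. This is impossible. ∎

Shrink $\mathcal G$ so that its lines $\{f-s\}$ meet $\Delta$ only at points covered by Lemma 2.

**Remark 3.** Lemmas 1 and 2 use neither $\deg q_E=k_E$ nor primitivity of the vertices. Taking all $q_E=1$, they apply to any Laurent polynomial with squarefree edge polynomials and with $0$ in the interior of its Newton polygon. In that case $U$ is the torus and $\Theta$ is spanned by the interior monomials.

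## 3. Proof of Theorem B

We use Tveiten's decomposition of the fibre into a necklace. For small $t$, the curve $f=1/t$ lies near $D$.

Near $D_i^\circ$, substitute $z=t^{1/h}v$ in (4). The equation becomes $v^h=x^a\rho_E(x)+O(t^{1/h})$, and the monodromy is $\tau$. If $w=0$, this piece is an annulus. If $w>0$, it is equivariantly homeomorphic to $F_\sigma$ minus discs around the points over $0$ and $\infty$, because the space of admissible $\rho_E$ is connected.

Near a node, absorb the unit in (5). The curve is the single annulus $x_1^{h_i}x_2^{h_{i+1}}=t$. The monodromy twists it by the fraction $1/(h_ih_{i+1})$ of a full turn [MM; T, Lemma 4.1]. This fraction is the normalised area of the triangle with vertices $0$, $u_i/h_i$ and $u_{i+1}/h_{i+1}$. So the twists sum to $K^2$, as in [T, Prop. 4.4].

Thus $C$ is a cyclic chain of punctured curves $F_\sigma$, joined by annuli with positive twists. The cores of these annuli all represent one primitive class $\beta$. For sufficiently divisible $M$,
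$$T^M\gamma=\gamma+MK^2\langle\gamma,\beta\rangle\beta.\tag{8}$$

**Part (a).** Every nontrivial power of $\tau$ on $F_\sigma$ has $w+2$ fixed points, so it has trace $-w$ on $H_1$. This group has rank $w(h-1)$. Hence the eigenvalues are the $h$-th roots of unity other than $1$, each with multiplicity $w$.

Join the paths $\ell_\sigma$ to form a cycle $\alpha$ with $\langle\alpha,\beta\rangle=1$. Then $\{\alpha,\beta\}^\perp\cong\beta^\perp/\beta=H'$. By construction $T\beta=\beta$, and
$$T\alpha=\alpha+e+c\beta,\qquad T\gamma=\tau\gamma+l(\gamma)\beta$$
for some integer $c$ and linear form $l$. The identity $\langle T\alpha,T\gamma\rangle=0$ gives $l(\gamma)=\langle\tau\gamma,e\rangle$.

Put $\nu=(1-\tau)^{-1}e$. Then
$$T(\alpha+\nu)=\alpha+\nu+(c+\langle\nu,e\rangle)\beta .$$
By (8), $c+\langle\nu,e\rangle=K^2$. This gives the formula and the Jordan form.

**Part (b).** The $M$-th power of the mapping class is a product of nonzero powers of Dehn twists along the cores of the annuli. These cores are pairwise nonisotopic, since each $F_\sigma$ has positive genus. They therefore form the canonical reduction system.

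So the conjugacy class determines the cyclic arrangement of the pieces, the periodic map on each piece, and the twists [MM]. The order of the periodic map gives $h$, and the genus then gives $w$. Its rotation numbers at the two punctures are $a^{-1}/h$ and $(-a-w)^{-1}/h$, with inverses taken modulo $h$. These determine the cone. The total twist is $K^2$, which gives $k$ by (1).

**Part (c).** The substitution $x\mapsto1/x$ identifies the data of $[a,a+w]_h$ with those of its reflection $[-a-w,-a]_h$, except that it reverses $\ell_\sigma$. This sign is absorbed by $-1$ on $H_1(F_\sigma)$. So the formula in (a) depends only on $K^2$ and the multiset of unoriented cones.

Suppose $0<w'<w$ and $a+w'$ is prime to $h$. In the model $v^h=x^a\rho_E(x)$, move $w'$ roots inside the unit circle and the others outside it. The circle lifts to a single $\tau$-invariant circle. This cuts the piece into those for $[a,a+w']_h$ and $[a+w',a+w]_h$, joined with twist zero. Hence the computation in (a) applies equally to the shattered basket. This proves the first claim.

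For the converse, (8) recovers $K^2$. The signatures of the Hermitian intersection form on the eigenspaces of $T$ recover the eigenvalues of $\tau$ on holomorphic forms.

A basis of the holomorphic forms on $F_\sigma$ is given by $x^mv^{-j}dx/x$, with $0<j<h$ and $aj/h<m<(a+w)j/h$. Write $B(x)=x-\lfloor x\rfloor-\frac12$. For $j$ prime to $h$, the number of such $m$ is
$$wj/h+B(aj/h)-B((a+w)j/h).$$

Let $h$ be the largest height, which is the largest order of an eigenvalue. On the circle $\mathbb R/h\mathbb Z$, form the one-chain
$$\kappa=\sum_{h_\sigma=h}\bigl([a,a+w]+[-a-w,-a]\bigr).$$
Its length is known from the characteristic polynomial. Its boundary is an odd function $d$ on $(\mathbb Z/h)^\times$. By the count above, we know $\sum_ud(u)B(uj/h)$ for all units $j$.

Since $h$ is a prime power, every odd character $\chi$ modulo $h$ satisfies $\sum_j\chi(j)B(j/h)=-L(0,\chi)\ne0$. Fourier inversion therefore determines $d$.

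A one-chain on a circle is determined by its boundary and its length. So we recover $\kappa$, and with it the shattered cones of height $h$. Subtract their contributions and continue by descending induction.

**Part (d).** The pairs (height, length) of the edges are $(2,4),(5,2),(1,6)$ for $P_1$, and $(3,3),(5,1),(5,1),(1,7)$ for $P_2$. So $k=8$ for both. The relations
$$(3,-2)+3(-1,4)=(0,10),\quad (1,1)+(-1,4)=(0,5),\quad (1,1)+2(2,-3)=(5,-5)$$
give the stated types.

The R-cone of $P_1$ is cut at $(1,1)$. One half is the cone of $P_2$ spanned by $(1,1)$ and $(-1,4)$. The map $(x,y)\mapsto(x+y,-x-2y)$ takes the other half to the cone spanned by $(1,1)$ and $(2,-3)$. So the shattered baskets agree.

The polar $P_1^\circ$ has vertices $(1,0),(0,\frac12),(-\frac35,-\frac25)$. The polar $P_2^\circ$ has vertices $(1,0),(0,\frac13),(-\frac45,-\frac15),(-\frac35,-\frac25)$. Both have normalised area $\frac65$. Now apply (c). ∎

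## 4. Irreducibility and order

Put $\omega_s=\operatorname{Res}\Omega/(f-s)$ and $y_\gamma=s\int_\gamma\omega_s$.

In the chart (5), the form $\Omega/(1-tf)$ is holomorphic along $D$. For small $t$, the torus defining $\pi_f$ may be replaced by $|x_1|=|x_2|=\epsilon$. This bounds the solid torus $|x_1|=\epsilon$, $|x_2|\le\epsilon$, which meets $C$ in $\beta$. Hence $\pi_f=\pm y_\beta/2\pi i$.

On the pieces of §3 lying near the $D_i^\circ$, the form $s\omega_s$ converges as $t\to0$. On the annuli at the nodes, it is a bounded multiple of $dx_1/x_1$. Therefore
$$y_\gamma=O(|\log t|)\quad\text{in sectors at }t=0.\tag{9}$$
In particular, if $T\gamma=e^{2\pi i\lambda}\gamma$ with $0<\lambda<1$, then $y_\gamma$ is $t^\lambda$ times a holomorphic function.

Let $V\subset H_{\mathbb Q}$ be the span of $\Gamma\beta$. The representation $H_{\mathbb C}$ is semisimple [D1, 4.2.6]. By (8), $T^M-1$ is nonzero on exactly one summand of a decomposition into irreducibles. That summand contains $\beta$, so it equals $V_{\mathbb C}$.

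This summand contains the Jordan block of $T$, and so occurs with multiplicity one. The intersection form is nonzero on it, hence nondegenerate. Thus $H_{\mathbb Q}=V\oplus V^\perp$, and $T$ acts on $V^\perp$ semisimply and without eigenvalue $1$.

Periods have moderate growth, so the solutions of $L_f$ are spanned by the analytic continuations of $\pi_f$. Hence $\gamma\mapsto y_\gamma$ identifies the irreducible representation $V_{\mathbb C}$ with the solution space. **So $L_f$ is irreducible, of order $\dim V$.**

**Lemma 4.** We have $y_\gamma=0$ for all $\gamma\in V^\perp$.

*Proof.* By the theorem of the fixed part [D1, §4.1], $\operatorname{End}_\Gamma H_{\mathbb Q}$ is a sub-Hodge structure in each fibre. The circle defining the Hodge structure acts on it by algebra automorphisms, so it fixes the finitely many central idempotents. In particular, the projection onto $V^\perp$ has type $(0,0)$.

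Therefore the class $\omega'_s$ that agrees with $\omega_s$ on $V^\perp$ and vanishes on $V$ is a holomorphic one-form. It depends holomorphically on $s$, and its $L^2$ norm satisfies $\|\omega'_s\|\le\|\omega_s\|$.

Consider the holomorphic two-form $ds\wedge\omega'_s$, defined on $Z$ minus finitely many fibres. Over a bounded set of $s$ it is square integrable, because $\Omega$ is.

As $s\to\infty$, the periods of $\omega_s'$ are $O(|s|^{-1-\epsilon})$ by the consequence of (9) noted above. Riemann's bilinear relations give $\|\omega'_s\|^2=O(|s|^{-2-2\epsilon})$, which is integrable at infinity.

A square integrable holomorphic two-form extends to $Z$. Since $Z$ is rational, it is zero. ∎

Now let $f$ be general and $\gamma\in V^\perp$. By Lemma 1, the subspace $V^\perp$ is locally constant as $f$ varies. So $\int_\gamma\operatorname{Res}(\Omega/p)=0$ for all $p\in\mathcal F$ near $f-s$. Differentiating in a direction $\theta\in\Theta$ gives
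$$0=\frac1{2\pi i}\int_{\operatorname{tube}(\gamma)}\frac{\theta\,\Omega}{(f-s)^2}=\frac{d}{ds}\int_\gamma\operatorname{Res}\frac{\theta\,\Omega}{f-s}.$$
These periods are thus constant in $s$. By (6), every holomorphic one-form then has period zero on the rational cycle $T\gamma-\gamma$. Hence $T\gamma=\gamma$, which forces $\gamma=0$. **So $\operatorname{ord}L_f=2g$ for general $f$.**

**Remark 5.** Generality is needed. Let $f$ be the sum of the six monomials with exponents $\pm(1,1)$, $\pm(-2,1)$ and $\pm(-1,2)$. The basket consists of six cones $\frac13(1,1)$, so $g=7$. But $f$ has the same period as $X+Y+XY+X^{-1}+Y^{-1}+(XY)^{-1}$, whose fibres are elliptic. So $L_f$ has order $2$.

## 5. Zariski density

Let $f$ be general. We show that $\Gamma$ is Zariski dense in $\mathrm{Sp}_{2g}$.

Away from the singular points of a fibre, its multiplicity one components lift to nearby fibres, and the local monodromy is the identity on these lifts. So Lemma 2(i) gives, for each $s\in\mathbb C$, an orthogonal splitting over $\mathbb Z$ in which
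$$T_s=\mathrm{id}_{2g-2}\oplus T_s'',\qquad T_s''\in\mathrm{SL}_2(\mathbb Z).\tag{10}$$

Join two elements of the orbit $\Gamma\beta$ when their intersection number is nonzero. Let $W_1,\dots,W_r$ be the spans of the connected components of this graph. They are mutually orthogonal and span $H_{\mathbb Q}$ by §4. So they are symplectic and their sum is direct. The group $\Gamma$ permutes them transitively.

Suppose $r=1$. By (8), the Lie algebra of the Zariski closure contains the maps $\gamma\mapsto\langle\gamma,\delta\rangle\delta$ for $\delta\in\Gamma\beta$. These act irreducibly, since the graph is connected. A Lie algebra generated by such maps and acting irreducibly is $\mathfrak{sp}_{2g}$ [D2, Lemme 5.11]. It therefore suffices to exclude $r>1$.

Suppose $r>1$. The $T_s$ generate $\Gamma$, so some of them permute the $W_i$ nontrivially. Call these *swaps*. A cycle of length $l$ in the permutation contributes at least $(l-1)\dim W_1$ to $r_s$, and $r_s\le2$. Hence $\dim W_i=2$, $r=g$, and every swap induces a transposition.

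On the sum of the two exchanged planes, a swap is conjugate to its negative and has a fixed space of dimension at least two. So it has a two-dimensional $(-1)$-eigenspace. Thus $T_s''=-1$ in (10), and
$$T_s\equiv1\pmod 2\quad\text{for every swap.}\tag{11}$$

**The case $g\ge3$.** By transitivity, some product of two swaps induces a $3$-cycle. Its characteristic polynomial on the three permuted planes is a monic integer polynomial in $X^3$. By (11), this polynomial is congruent modulo $2$ to $(X+1)^6\equiv X^6+X^4+X^2+1$. This is a contradiction.

**The case $g=2$.** Here $\mathcal B=\{\frac13(1,1)\}$, so $k\le10$ by (1). The sum in (7) is therefore at most $13$.

We claim that $c_s\ge5$ for a swap. By A'Campo's theorem [A], the Lefschetz number $2-\operatorname{tr}T_s=2$ equals the Euler characteristic of the smooth reduced locus of the fibre. This locus is a disjoint union of punctured curves, one for each component of multiplicity one. Each has $\chi\le1$, and by Lemma 2(i) one has $\chi\le-1$. So there are at least four such components.

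If the fibre had exactly four components, each would have exactly one puncture. By connectedness, all four would pass through one point, whose delta invariant would be at least $6$. The arithmetic genus would then be at least $1+6-3=4$. This proves the claim.

Each swap thus contributes at least $6$ to (7). Since $T\beta=\beta$, and $T^{-1}$ is the product of the $T_s$, the number of swaps is even. So there are exactly two swaps. At most one other $T_s$ is nontrivial, and it has $r_s=1$ and is unipotent.

By (11), $T$ is then unipotent modulo $2$. But its characteristic polynomial has the factor $X^2+X+1$. This contradiction proves Zariski density.

## 6. Finite index

We use the following criterion.

**Theorem** (Singh–Venkataramana [SV, Thm. 1.2]). *Let $\Gamma\subset\mathrm{Sp}_{2g}(\mathbb Z)$ be Zariski dense. Suppose it contains three transvections whose directions span a three-dimensional, non-isotropic subspace. Suppose also that the group generated by their restrictions to this subspace contains a nontrivial element of the unipotent radical of its symplectic group. Then $\Gamma$ has finite index.*

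We find the transvections inside a single R-cone, by a degeneration in the style of Viro's patchworking.

### Step 1. A local model

Fix an edge $E$ with R-cone $[a,a+w]_h$. Let $Q$ be the triangle with vertices $0$, $(a,-h)$ and $(a+w,-h)$. It has $(h-1)w/2\ge1$ interior lattice points $m=(m_1,-j)$. Put
$$p_\eta=x^a\rho_E(x)v^{-h}-1+\sum_m\eta_m\,x^{m_1}v^{-j}.$$
The triangle $Q$ has a side of length one, so it is Minkowski indecomposable as a lattice polygon. Hence every $p_\eta$ is irreducible.

Fix an interior point $m_0$, and let $\phi_\eta$ be $p_\eta$ divided by the monomial with exponent $m_0$. Varying $\eta_{m_0}$ adds a constant to $\phi_\eta$. Remark 3 applies to this family.

*Claim.* Some $\phi=\phi_\eta$ is a Morse function on the torus with distinct critical values, and has finitely many vanishing cycles with the following property. They span a symplectic plane $W$ in the rational homology of the affine fibre, and their twists generate an arithmetic subgroup of $\mathrm{SL}(W)$.

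Suppose first that $Q$ has one interior point. Then $(h,w)=(3,1)$. Up to coordinates, scaling and a constant, $\phi=X+Y+1/(XY)$. Its three vanishing cycles lie in the kernel of the map from $H_1$ of the affine fibre to $H_1$ of the torus, and this kernel has rank two. Their twists generate the monodromy group of a non-isotrivial elliptic family, which has finite index in $\mathrm{SL}_2(\mathbb Z)$.

Suppose now that $Q$ has at least two interior points. By Lemma 2(ii), a general $\phi_\eta$ is Morse with distinct critical values.

We show that some $\phi_\eta$ is not Morse. The critical locus is proper and affine over the space of $\eta$, hence finite. It is nonempty, since by Kouchnirenko's theorem [K] its degree is the normalised area of $Q$.

If every $\phi_\eta$ were Morse, this locus would be an étale cover of an affine space, and so would have a section. Every morphism from an affine space to the torus is constant. One point would then be critical for all $\phi_\eta$. This is impossible, since a nonconstant monomial has no critical point.

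So some $\phi_\eta$ has an isolated degenerate critical point. Such a singularity deforms to $A_2$, so every morsification has two vanishing cycles with intersection number $\pm1$ [AGV]. Their twists generate $\mathrm{SL}_2(\mathbb Z)$. A general nearby $\eta$ proves the claim.

### Step 2. Lifting the monomials

For an interior point $m=(m_1,-j)$ of $Q$, put $\lambda_m=j/h$ and $G=\lceil\lambda_m\Lambda\rceil-D$. Kawamata–Viehweg vanishing gives $H^1(Y,G)=0$. So every section of $\mathcal O(G+D_E)$ on $D_E$ lifts to $Y$.

At the two nodes on $D_E$, the function $f$ is a unit times $x^az^{-h}$ and $x^{a+w}z^{-h}$ respectively. Since $aj<m_1h<(a+w)j$, the monomial $x^{m_1}z^{-j}$ is a section of $\mathcal O(G+D_E)$ near $D_E$. We obtain $\theta_m\in\Theta$ such that:

- $\theta_m=z^{-j}(x^{m_1}+O(z))$ along $D_E^\circ$;
- its pole order along every other $D_i$ is strictly less than $\lambda_mh_i$.

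### Step 3. The degeneration

For real $R\gg0$, put
$$p_{\eta,R}=f-R+\sum_m\eta_mR^{1-\lambda_m}\theta_m\in\mathcal F .$$
In the coordinates $x$ and $v=R^{1/h}z$ near $D_E$, the function $p_{\eta,R}/R$ converges to $p_\eta$, locally uniformly on the torus.

Let $\eta$ stay in a compact set and let $R\to\infty$. We show that every sequence of singular points of the curves $C_{p_{\eta,R}}$ has a subsequence converging, in these coordinates, to a singular point of some curve $p_\eta=0$ in the torus.

Pass to a subsequence converging in $Y$. Its limit lies on $D$, because $p_{\eta,R}/R\to-1$ on compact subsets of $U$.

*Suppose the limit is a node.* There $\theta_m$ and $x_1\partial_{x_1}\theta_m$ are $o(|f|^{\lambda_m})$. The equation $p_{\eta,R}=0$ forces $f/R\to1$. Then $R^{-1}x_1\partial_{x_1}p_{\eta,R}\to-h_i\ne0$, so the points are not singular.

*Suppose the limit lies on $D_i^\circ$.* Put $z=R^{-1/h_i}v$, and let $e_m\ge0$ be the pole order allowed for $\theta_m$ along $D_i$. The equation of the curve is
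$$z^{h_i}f-v^{h_i}+\sum_m\eta_mR^{\,e_m/h_i-\lambda_m}\,v^{h_i-e_m}\,(z^{e_m}\theta_m)=0 .$$
The coefficients of the powers of $v$ are bounded, and that of $v^{h_i}$ tends to $-1$. So $v$ stays bounded.

If $D_i\ne D_E$, the equation converges to $v^{h_i}=x^{a_i}\rho_i(x)$, which defines a smooth curve. If $D_i=D_E$, it converges to $v^hp_\eta=0$, which is smooth along $v=0$ because $\rho_E$ is squarefree. This proves the assertion.

Now take $\eta$ as in the Claim. Let $\eta_{m_0}$ range over a closed disc whose interior contains the chosen vanishing paths. Morse critical points and compact thimbles persist under small perturbations, and we have just shown that no other singular points appear. So for large $R$ the curves $C_{p_{\eta,R}}$ form a Lefschetz family with the same vanishing cycles.

These cycles have the same intersection numbers and satisfy the same linear relations as in the local model. The Picard–Lefschetz formula and Lemma 1 now give a symplectic plane $W\subset H_{\mathbb Q}$ such that $\Gamma$ contains an arithmetic subgroup of $\mathrm{SL}(W)$ acting trivially on $W^\perp$.

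### Step 4. Conclusion

By Zariski density, some element of $\Gamma\beta$ has the form $\delta+\delta'$, with $0\ne\delta\in W$ and $0\ne\delta'\in W^\perp$. By (8), $\Gamma$ contains a transvection $C_3$ along it.

By Step 3, $\Gamma$ also contains transvections $C_1$ along $\delta$ and $C_2$ along a second line of $W$. Replace $C_1$ and $C_3$ by powers so that they have the same coefficient $c\neq0$. On $W\oplus\mathbb Q\delta'$ we then have
$$C_1^{-1}C_3(\gamma)=\gamma+c\langle\gamma,\delta\rangle\delta' .$$
This is a nontrivial element of the unipotent radical. The criterion applies, and Theorem A follows. ∎

## 7. Proof of Theorem C

**Part (a).** By Theorem B(a), $\operatorname{rank}(T-1)=2g-1$. Hence
$$\operatorname{rf}(L_f)=\sum_{s\in\mathbb C}r_s-2g-1,\tag{12}$$
and (7) gives the stated formula.

Exactly $k-k_{\rm eff}$ of the exceptional curves of $Y$ are disjoint from $D$. The function $f$ is constant on each of them. Every fibre also has a component meeting $D$. So $\sum(c_s-1)\ge k-k_{\rm eff}$, which is the inequality.

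For equality, list the distinct roots of each $q_E$ and the roots of each $\rho_E$ as $\zeta_1,\dots,\zeta_d$. Let $n_i$ be $h$ times the multiplicity for a root of $q_E$, and $1$ for a root of $\rho_E$. The ratios of consecutive vertex coefficients multiply to $1$, so
$$\prod(-\zeta_i)^{n_i}=1.\tag{13}$$

Conversely, suppose we are given roots satisfying (13). The edge polynomials then glue to a section of $\mathcal O_D(\Lambda)$, which lifts to $Y$ because $H^1(K_Y+\Lambda)=0$. So (13) is the only equation imposed on the roots.

Some $n_i$ equals $1$, so (13) defines a connected torus. At a very general point of it, every relation $\prod(-\zeta_i)^{m_i}=1$ has $(m_i)\in\mathbb Z\cdot(n_i)$. In particular, $q_E$ and $\rho_E$ are coprime.

A nonmonomial factor of any $p\in\mathcal F$ has edge polynomials dividing those of $p$. It therefore gives a nonzero relation with $0\le m_i\le n_i$. So $m_i=n_i$ for all $i$, and the other factor is a monomial. Thus every $C_p$ meets the torus in an integral curve.

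The exceptional curves that meet $D$ do so away from the base points, so they are not components of $C_p$. Hence $\sum(c_s-1)=k-k_{\rm eff}$.

**Part (b).** If also $k_{\rm eff}=k$, all the curves $C_p$ are integral. By Lemma 2(ii), each singular fibre of a general $f$ has one node. So $r_s=c_s=1$ for these fibres, and (7) counts them.

**Part (c).** Let $y_1,\dots,y_{2g}$ be a basis of solutions. Let $\mathcal W_i$ be the minor of $(\nabla^jy_l)_{0\le j\le2g}$ obtained by deleting row $i$. These minors are rational functions, because the monodromy has determinant one. Up to signs, they are proportional to the coefficients $p_i$ of $L_f$. Therefore
$$\deg L_f=-\sum_{x\in\mathbb P^1}o(x),\qquad o(x)=\min_i\operatorname{ord}_x\mathcal W_i .$$
We bound each $o(x)$ from below, using a convenient basis at each point. Powers of logarithms do not affect these bounds.

*At $t=0$.* For $0<\lambda<1$, let $m_\lambda$ be the multiplicity of the eigenvalue $e^{2\pi i\lambda}$ of $T$. By (9), the corresponding solutions have a basis with orders at least $\lambda,\lambda+1,\dots,\lambda+m_\lambda-1$. The two remaining solutions have order at least $0$.

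The operator $\nabla$ does not lower orders here. Since $m_\lambda=m_{1-\lambda}$,
$$o\ge\sum_\lambda\Bigl(\lambda m_\lambda+\tbinom{m_\lambda}2\Bigr)=\tfrac12\sum_\lambda m_\lambda^2=\tfrac12\sum_{\sigma,\sigma'}w_\sigma w_{\sigma'}\bigl(\gcd(h_\sigma,h_{\sigma'})-1\bigr).$$

*At $s=s_0\in\mathbb C$.* Put $r=r_{s_0}$. The form $\Omega$ is holomorphic near the fibre. So on a normal crossing model, $(s-s_0)\omega_s$ is a relative logarithmic form vanishing along the reduced fibre. The periods of $\omega_s$ are therefore $O(|s-s_0|^{-1+\epsilon})$.

Choose a basis of generalised eigenvectors of $T_{s_0}$ that contains $2g-r$ invariant vectors. The invariant periods are holomorphic. The other $r$ periods have orders at least $\alpha_l\in(-1,0]$, where $e^{2\pi i\alpha_l}$ is the eigenvalue.

The eigenvalues are symmetric under inversion, so $\sum\alpha_l\ge-r/2$. If $r\le1$, the monodromy is unipotent and $\sum\alpha_l=0$. In all cases
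$$\sum\alpha_l+\tbinom r2\ge0 .$$

If $s_0\ne0$, then $\nabla$ lowers orders by at most one. In each term of a minor, the $r$ non-invariant columns occupy distinct rows. So
$$o\ge\sum\alpha_l-\Bigl(2gr-\tbinom r2\Bigr)\ge-2gr .$$

If $s_0=0$, then $\nabla$ does not lower orders, and each solution is $s$ times a period. The invariant solutions can be chosen with distinct positive orders. So
$$o\ge\tbinom{2g-r+1}2+\sum(1+\alpha_l)\ge g(2g+1)-2gr .$$

Adding these bounds and substituting (12) gives (c). ∎
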